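\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{theoremA}{Theorem I}
\newtheorem*{corollaryA}{Corollary I}
\newtheorem*{propositionA}{Proposition I}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}[lemma]{Question}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\ox}{\otimes}
\newcommand{\inv}{^{-1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Mod}[1]{#1\mbox{-}\mathbf{mod}}

\title[Traces of powers of antipodes]{A short proof of gauge invariance for the traces of powers of antipodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

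\begin{document}

\begin{abstract}
Negron and Ng proved that, for a finite-dimensional Hopf algebra with the Chevalley property, a Drinfeld twist does not change the trace of any power of the antipode. We give a short proof. After one conjugation, by a square root of an element attached to the twist, the two antipodes agree on every layer of the radical filtration. We also show by an example that the Chevalley property cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the effect of a Drinfeld twist on the eigenvalues of the antipode. Throughout, $\kk$ is an algebraically closed field of characteristic zero, and Hopf algebras are finite-dimensional over $\kk$.

The antipode $S$ of a Hopf algebra $H$ has finite order \cite{Rad76}, and $S^2=\id$ when $H$ is semisimple \cite{LRa,LRb}. The scalars $\Tr(S)$ and $\Tr(S^2)$ are known to be \emph{gauge invariants}, meaning that they depend only on the tensor category $\Mod{H}$ of finite-dimensional modules (see \cite{KMN}). This led Negron and Ng to the following problem.

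\begin{question}[{\cite[Quest.~1.1]{NN}}]\label{q}
Is $\Tr(S^n)$ a gauge invariant for every $n$?
\end{question}

Their main theorem settles the case in which $H$ has the \emph{Chevalley property}, that is, the Jacobson radical of $H$ is a Hopf ideal. Our purpose is to give a simpler proof of this theorem and of its corollary \cite[Thm.~4.3, Cor.~4.4]{NN}.

\begin{theoremA}[Thm.~\ref{t:main}]
Let $H$ be a Hopf algebra with the Chevalley property, and let $K$ be any Hopf algebra such that $\Mod{K}$ is tensor equivalent to $\Mod{H}$. Then the antipodes $S_H$ and $S_K$ have the same characteristic polynomial, and
\[
\Tr(S_H^n)=\Tr(S_K^n)\quad\text{for all } n\in\mathbb{Z}.
\]
\end{theoremA}

\begin{corollaryA}[Cor.~\ref{c:order}]
For such $H$ and $K$, we have $\ord(S_H)=\ord(S_K)$ and $\ord(S_H^2)=\ord(S_K^2)$.
\end{corollaryA}

A twist replaces $S$ by $h\mapsto\beta S(h)\beta\inv$ for a certain unit $\beta$. The proof in \cite{NN} first obtains $S(\beta)=\beta$ for semisimple $H$. It uses the canonical pivotal structure of a pseudounitary fusion category \cite{ENO} and the preservation of that structure by equivalences \cite{NS1}. It then computes the powers of the twisted antipode according to parity, and discards terms from the radical by a lemma on nilpotent operators. For the odd powers it also needs Radford's trace formula and an identity for integrals \cite{Rad94}.

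We keep from \cite{NN} the plan of proving $S(\beta)=\beta$ modulo the radical, and we replace both steps. The identity follows from Schur's lemma and the cyclicity of the trace. Conjugation by a square root of $\beta$ then makes the two antipodes equal on the associated graded space of the radical filtration, which deals with all powers at once. Besides the standard description of gauge equivalence by twists, the only substantial input is the Larson--Radford theorem, which \cite{NN} also uses.

The ingredients have precedents. In the semisimple case, the identity $S(\beta)=\beta$ already appears in work of Aljadeff, Etingof, Gelaki and Nikshych \cite[Rem.~3.8]{AEGN}. They derive it from a formula for the integrals on a twisted Hopf algebra and a formula for the coproduct of $\beta$. Our computation \eqref{eq:trace} is the one in the proof of \cite[Cor.~3.6]{AEGN}, with an irreducible character in place of the integral, and this change makes both formulas unnecessary. Taking a square root of a symmetric element that is a polynomial in that element is a classical device of matrix theory \cite[Ch.~XI]{Gan}.

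Question~\ref{q} also has a positive answer for the Belavin--Drinfeld twists of small quantum groups \cite{Neg}. In general, however, the answer is negative. We have not seen the following observation in the literature. It plays no part in the proof of Theorem~I.

\begin{propositionA}[Prop.~\ref{p:example}]
For every even $N\geq4$ there are gauge equivalent Hopf algebras $H$ and $K$ with $\ord(S_H^2)=2$, $\ord(S_K^2)=N$ and $\Tr(S_H^4)\neq\Tr(S_K^4)$.
\end{propositionA}

Section~\ref{s:prelim} fixes notation and states the results we quote. Section~\ref{s:ss} proves the identity for semisimple Hopf algebras, and Section~\ref{s:chev} proves Theorem~I and Corollary~I. The example is in Section~\ref{s:example}.

\section{Preliminaries}\label{s:prelim}

For a unit $v$ of an algebra we write $\Ad(v)(h)=vhv\inv$. The antipode of a finite-dimensional Hopf algebra is an algebra anti-automorphism; in particular, its negative powers are defined.

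\subsection{Twists}

Let $H$ be a Hopf algebra with comultiplication $\Delta$, counit $\epsilon$ and antipode $S$. A \emph{twist} of $H$ is an invertible element $F\in H\ox H$ with $(\epsilon\ox\id)(F)=(\id\ox\epsilon)(F)=1$ and
\begin{equation}\label{eq:cocycle}
(1\ox F)(\id\ox\Delta)(F)=(F\ox1)(\Delta\ox\id)(F).
\end{equation}
Write $F=\sum_i f_i\ox g_i$ and $F\inv=\sum_j d_j\ox e_j$. The algebra $H$ with the comultiplication $h\mapsto F\Delta(h)F\inv$ is a Hopf algebra $H^F$. Its antipode is
\begin{equation}\label{eq:SF}
S_F=\Ad(\beta)\circ S,\qquad \beta=\sum_i f_iS(g_i),\qquad \beta\inv=\sum_j S(d_j)e_j.
\end{equation}
These formulas are standard; see \cite[Sect.~2]{AEGN}, where the twist is our $F\inv$. Squaring gives
\begin{equation}\label{eq:SF2}
S_F^2=\Ad(\gamma)\circ S^2,\qquad \gamma=\beta S(\beta\inv).
\end{equation}
A Hopf algebra map sends $F$ to a twist, and it sends $\beta$ and $\gamma$ to the corresponding elements for that twist.

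\subsection{Two quoted theorems}

\begin{theorem}[{\cite[Thm.~2.2]{NS2}}]\label{t:twist}
The tensor categories $\Mod{H}$ and $\Mod{K}$ are equivalent if and only if $K\cong H^F$ as Hopf algebras for some twist $F$ of $H$.
\end{theorem}

\begin{theorem}[Larson--Radford \cite{LRa,LRb}]\label{t:LR}
The antipode of a semisimple Hopf algebra over $\kk$ satisfies $S^2=\id$.
\end{theorem}

\section{Semisimple Hopf algebras}\label{s:ss}

\begin{proposition}[{cf.~\cite[Rem.~3.8]{AEGN}, \cite[Thm.~3.3]{NN}}]\label{p:ss}
If $H$ is semisimple, then $S(\beta)=\beta$ for every twist $F$ of $H$.
\end{proposition}

\begin{proof}
Since $H$ and $H^F$ are the same algebra, Theorem~\ref{t:LR} gives $S^2=S_F^2=\id$. By \eqref{eq:SF2}, $\gamma$ is central, so it acts by a scalar on each simple module $V$. Now $S(\beta\inv)=\sum_j S(e_j)d_j$ and $\sum_{i,j}d_jf_i\ox e_jg_i=F\inv F=1\ox1$. Hence
\begin{equation}\label{eq:trace}
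\begin{aligned}
\Tr_V(\gamma)&=\sum_{i,j}\Tr_V\bigl(f_iS(g_i)S(e_j)d_j\bigr)\\
&=\sum_{i,j}\Tr_V\bigl(d_jf_i\,S(e_jg_i)\bigr)=\dim V,
\end{aligned}
\end{equation}
and the scalar is $1$. As $H$ is semisimple, $\gamma=1$, that is, $S(\beta)=\beta$.
\end{proof}

\section{Hopf algebras with the Chevalley property}\label{s:chev}

We recall why polynomial square roots exist.

\begin{lemma}\label{l:sqrt}
Every unit $\beta$ of a finite-dimensional $\kk$-algebra has a square root in $\kk[\beta]$.
\end{lemma}

\begin{proof}
The algebra $\kk[\beta]$ is a finite product of local algebras. In each factor, $\beta=c(1+x)$ with $c\in\kk^\times$ and $x$ nilpotent, and the finite sum $\sqrt c\,\sum_{m\geq0}\binom{1/2}{m}x^m$ is a square root.
\end{proof}

\begin{theorem}\label{t:main}
If $H$ has the Chevalley property and $K$ is gauge equivalent to $H$, then $S_H$ and $S_K$ have the same characteristic polynomial. Consequently $\Tr(S_H^n)=\Tr(S_K^n)$ for all $n\in\mathbb{Z}$.
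\end{theorem}

\begin{proof}
By Theorem~\ref{t:twist} we may take $K=H^F$. Write $S=S_H$, and let $J$ be the Jacobson radical of $H$. Proposition~\ref{p:ss}, applied to the image of $F$ in the semisimple Hopf algebra $H/J$, gives $S(\beta)\equiv\beta\pmod J$.

Choose a polynomial $P$ such that $t=P(\beta)$ satisfies $t^2=\beta$. Then $t$ is a unit and $S(t)=P(S(\beta))\equiv t\pmod J$. Therefore
\[
u:=tS(t)\inv\in1+J.
\]
Since $S\circ\Ad(t)=\Ad(S(t)\inv)\circ S$, we obtain from \eqref{eq:SF} that
\[
\Ad(t)\inv\circ S_F\circ\Ad(t)=\Ad\bigl(t\inv\beta S(t)\inv\bigr)\circ S=\Ad(u)\circ S.
\]
Both $S$ and $\Ad(u)$ preserve the finite filtration $H\supseteq J\supseteq J^2\supseteq\cdots\supseteq0$. As $u\in1+J$, the map $\Ad(u)$ induces the identity on each quotient $J^i/J^{i+1}$. Thus $\Ad(u)\circ S$ and $S$ induce the same operator on each quotient, and so they have the same characteristic polynomial. The first of these operators is conjugate to $S_F$, which proves the first assertion. The second follows because the trace of the $n$th power of an invertible operator is the sum of the $n$th powers of its eigenvalues.
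\end{proof}

\begin{corollary}\label{c:order}
In the situation of Theorem~\ref{t:main}, $\ord(S_H^m)=\ord(S_K^m)$ for every integer $m$.
\end{corollary}

\begin{proof}
Both antipodes have finite order \cite{Rad76}, so they are diagonalizable. They have the same characteristic polynomial, so they are similar.
\end{proof}

\begin{remark}
Negron and Ng also prove that, under the Chevalley property, gauge equivalences preserve the regular object of Shimizu's pivotal cover \cite[Thm.~7.4]{NN}. Pseudounitarity enters that proof only through the congruence $S(\beta)\equiv\beta\pmod J$. Proposition~\ref{p:ss} therefore removes it there as well.
\end{remark}

\section{Hopf algebras without the Chevalley property}\label{s:example}

We first find a twist for which $\gamma$ is a central grouplike element of large order. We then enlarge the Hopf algebra so that $\gamma$ is no longer central. The starting point is a version of the small quantum group of $\mathfrak{gl}(1|1)$, twisted by its quasi-$R$-matrix. This choice was suggested by the description of odd reflections of quantum superalgebras as twists \cite{KT}; compare \cite[Ex.~5.9]{BLS}. Nothing from those papers is needed below.

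Fix an even integer $N\geq4$. Let $L$ be the algebra generated by $a,b,x,y$, where $a$ and $b$ commute with each other and anticommute with both $x$ and $y$, and
\[
a^N=b^2=1,\qquad x^2=y^2=0,\qquad xy-yx=b-a.
\]
It is spanned by the monomials $a^ib^jx^ky^l$, so it is finite-dimensional. It is a Hopf algebra with $a,b$ grouplike, $\epsilon(x)=\epsilon(y)=0$, and
\[
\begin{aligned}
\Delta(x)&=1\ox x+x\ox b, &\qquad S(x)&=-xb,\\
\Delta(y)&=y\ox1+a\ox y, &\qquad S(y)&=-a\inv y.
\end{aligned}
\]
Indeed, the relations other than the last are immediately seen to be preserved, and for the last we have
\begin{gather*}
[\Delta(x),\Delta(y)]=a\ox[x,y]+[x,y]\ox b=b\ox b-a\ox a,\\
[S(y),S(x)]=-a\inv b\,[x,y]=b-a\inv.
\end{gather*}
Note that $S^2(x)=-x$ and $S^2(y)=-y$.

The element $z=a\inv b$ is central and grouplike, and $z^N=1$. If $\zeta$ is a primitive $N$th root of unity, then
\[
b\mapsto\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
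a\mapsto\begin{pmatrix}\zeta&0\\0&-\zeta\end{pmatrix},\quad
x\mapsto\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad
y\mapsto\begin{pmatrix}0&0\\1-\zeta&0\end{pmatrix}
\]
is a representation of $L$ in which $x\neq0$ and $z$ acts by $\zeta\inv$. Hence $\ord(S^2)=2$ and $\ord(z)=N$.

\begin{lemma}\label{l:twist}
The element $F=1\ox1+x\ox y$ is a twist of $L$, and $\gamma=z$.
\end{lemma}

\begin{proof}
The inverse of $F$ is $1\ox1-x\ox y$, and the counit conditions are clear. Put $w=a+xy=b+yx$. Both sides of \eqref{eq:cocycle} expand to
\[
1\ox1\ox1+x\ox y\ox1+1\ox x\ox y+x\ox w\ox y,
\]
so $F$ is a twist. Moreover,
\[
\beta=1+xS(y)=a\inv w,\qquad S(\beta)=1+S^2(y)S(x)=b\inv w.
\]
Thus $\gamma=\beta S(\beta)\inv=a\inv b$.
\end{proof}

Let $H=(L\ox L)\rtimes\mathbb{Z}/2\mathbb{Z}$ be the smash product Hopf algebra in which the generator $\tau$ of $\mathbb{Z}/2\mathbb{Z}$ is grouplike and $\tau(h\ox h')\tau=h'\ox h$. We regard $F$ as a twist of $H$ through the Hopf subalgebra $L\ox1$.

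\begin{proposition}\label{p:example}
The antipodes $S$ of $H$ and $S_F$ of $H^F$ satisfy $\ord(S^2)=2$, $\ord(S_F^2)=N$ and $\Tr(S^4)\neq\Tr(S_F^4)$.
\end{proposition}

\begin{proof}
The automorphism $S^2$ has order $2$ on $L\ox L$ and fixes $\tau$, so it has order $2$ on $H$. By Lemma~\ref{l:twist}, $\gamma=z\ox1$, and this element is fixed by $S^2$. Hence \eqref{eq:SF2} gives $S_F^{2m}=\Ad(z^m\ox1)\circ S^{2m}$ for all $m\geq1$. In particular $S_F^{2N}=\id$, while
\[
S_F^{2m}(\tau)=(z^m\ox z^{-m})\tau
\]
equals $\tau$ only if $z^m=1$. Therefore $\ord(S_F^2)=N$.

Finally, $\Tr(S^4)=\dim H$. Since $N\geq4$, the operator $S_F^4$ has finite order and is not the identity. Its eigenvalues are thus roots of unity, not all equal to $1$, so their sum is not $\dim H$.
\end{proof}

\begin{remark}
Lemma~\ref{l:twist} also gives a negative answer, in general, to Shimizu's question on regular objects \cite[Quest.~5.12]{Sh}. By \cite[Prop.~7.3]{NN}, the equivalence $\Mod{L}\to\Mod{L^F}$ defined by $F$ preserves the regular object only if some unit $t\in L$ satisfies $S^2(t)=t\gamma$. This would give $t=S^4(t)=tz^2$, which is impossible because $z^2\neq1$.
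\end{remark}

\end{document}
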